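# A short proof of the Ferraguti–Lido criterion for the iterates of $x^q+tx+s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferraguti and Lido determined when the dynamical Galois group of $x^q+tx+s$ over a field containing $\mathbb F_q$ is as large as possible. Their proof uses explicit class field theory and a specialization argument. We give a direct proof over the given field. The Artin–Schreier roots that control the group are the coefficients of a single logarithmic derivative. The proof uses only textbook algebra, and it also gives the criterion at each finite level.

## 1. The theorem

Let $q=p^r$ with $p$ prime, and let $K$ be any field containing $\mathbb F_q$. Let $t\in K^\times$ and $s\in K$ be arbitrary, and put
$$f(x)=x^q+tx+s .$$
Let $K_n$ be the splitting field of the $n$-th iterate $f^n$. Put $G_n=\operatorname{Gal}(K_n/K)$ and $G_\infty=\varprojlim G_n$.

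Let $R_n=\mathbb F_q[y]/(y^n)$ and $R_\infty=\mathbb F_q[[y]]$. For $1\le n\le\infty$ define
$$\Phi_n=R_n\rtimes R_n^\times,\qquad P_n=R_n\rtimes(1+yR_n),\qquad I_n=\{i: 1\le i<n,\ p\nmid i\}.$$
Here $(A,F)\in\Phi_n$ is the map $X\mapsto A+FX$ of $R_n$. The action of $G_n$ on roots identifies it with a subgroup of $\Phi_n$, as recalled in §2. In [FL], the embedding for $n=\infty$ is called $\iota$, and $P_\infty$ is called $\Phi_{\infty,1}$.

Write $\wp K=\{z^p-z:z\in K\}$. Call a family $(u_i)$ in $K$ **independent** if a finite sum $\sum c_iu_i$ with $c_i\in\mathbb F_q$ lies in $\wp K$ only when all $c_i$ vanish. If $\gamma_1,\dots,\gamma_r$ is an $\mathbb F_p$-basis of $\mathbb F_q$, this says exactly that the family $(\gamma_ju_i)_{i,j}$ is $\mathbb F_p$-linearly independent in $K/\wp K$.

**Theorem.** *Let $1\le n\le\infty$.*

**(a)** *Suppose that $\theta^{q-1}=-t$ for some $\theta\in K$. Then $G_n\subseteq P_n$. Equality holds if and only if the family consisting of $s/\theta^q$ and the $t^{-i}$, $i\in I_n$, is independent.*

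**(b)** *Suppose that $q>2$. Then $G_n=\Phi_n$ if and only if the following three conditions hold:*

1. *$-t$ is not an $\ell$-th power in $K$ for any prime $\ell\mid q-1$;*
2. *the family $(t^{-i})_{i\in I_n}$ is independent;*
3. *$f$ is irreducible over $K$.*

For $q=2$ we have $P_n=\Phi_n$, and (a) always applies with $\theta=t$.

### Previous work

The case $n=\infty$ is the main theorem of Ferraguti and Lido [FL, Theorem 1.2], an analogue of Stoll's criterion for quadratic polynomials [S]. Their condition 1 is printed with $p-1$ in place of $q-1$. This is a misprint: their proof uses $q-1$, and Remark 1 below shows that $q-1$ is needed.

Theirs is the only earlier proof I know. It has four stages.

- They compute the group when $t$ and $s$ are indeterminates, using the Galois theory of Carlitz torsion. This extends a result of Juul [J] for $q=2$.
- They classify the cyclic degree $p$ extensions of $\mathbb F_q(t)$ that are unramified outside $0$ and split at $\infty$.
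- They place these extensions in the Carlitz tower, using Hayes' description of the maximal abelian extension of $\mathbb F_q(t)$ and of its ramification [H].
- They specialize $t$ and $s$, and test the resulting group against maximal subgroups.

Salas-Torres, Rzedowski-Calderón and Villa-Salvador [SRV] had proved without class field theory that every Artin–Schreier extension of $\mathbb F_q(t)$ lies in a composite of cyclotomic function fields and a constant field extension. That result addresses only one input to the third stage.

### What is new

The first three stages and the specialization are replaced by the short computation in §3, which writes down the required Artin–Schreier roots together with their Galois action. The proof uses no class field theory, valuations, generic Galois group or theorems on Drinfeld modules. Besides elementary Galois theory, it uses two textbook facts:

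- the trace pairing of $\mathbb F_q/\mathbb F_p$ is nondegenerate;
- a maximal subgroup of a finite $p$-group is normal of index $p$.

The statement for finite $n$ and the non-monic case (Remark 3) come with no extra work.

I keep from [FL] the embedding, the use of maximal subgroups, and the substitution $x=\theta z$ at the first level. The series $B$ of §3 is a truncated algebraic version of the Anderson–Thakur function [AT], and its two transformation rules (3) are well known; see for example [MP]. The coefficients of a logarithmic derivative are, up to sign, the classical ghost components of a big Witt vector. The contribution here is to combine these two devices to prove the criterion. None of the cited results is used in the proof.

## 2. The embedding

Put $L(x)=x^q+tx$, an $\mathbb F_q$-linear polynomial. The iterates $f^n$ and $L^n$ differ by a constant. Both have derivative $t^n\neq0$, so both are separable. In a separable closure of $K$, choose $\theta$ with $\theta^{q-1}=-t$, taking the given $\theta$ in case (a). Thus $L(\theta)=0$. Then choose $\alpha_i,\beta_i$ for $i\ge1$ with
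$$f(\alpha_1)=0,\quad f(\alpha_{i+1})=\alpha_i,\qquad \beta_1=\theta,\quad L(\beta_{i+1})=\beta_i .$$

Let $n$ be finite. With $y$ acting as $L$, the set $\ker L^n$ is an $R_n$-module with $q^n$ elements. Since $L^{n-1}(\beta_n)=\theta\ne0$, the annihilator of $\beta_n$ is zero, so $\beta_n$ is a basis. Hence the roots of $f^n$ are the elements $\alpha_n+X(L)\beta_n$ with $X\in R_n$.

Each $\sigma\in G_n$ is $\mathbb F_q$-linear and commutes with $L$. It therefore permutes these roots by $X\mapsto A_\sigma+F_\sigma X$ for a unique $(A_\sigma,F_\sigma)\in\Phi_n$. This is the embedding $G_n\subseteq\Phi_n$. Explicitly,
$$\sigma\alpha_i=\alpha_i+A_\sigma(L)\beta_i,\qquad \sigma\beta_i=F_\sigma(L)\beta_i\qquad(1\le i\le n). \tag{1}$$
The case $i=n$ is the definition, and the others follow by applying $f$ and $L$. In particular,
$$\sigma\alpha_1=\alpha_1+A_\sigma(0)\,\theta,\qquad \sigma\theta=F_\sigma(0)\,\theta. \tag{2}$$

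By (1), the surjection $G_n\to G_m$ for $m\le n$ is reduction modulo $y^m$. So $G_\infty\subseteq \Phi_\infty$, and $G_\infty$ equals $\Phi_\infty$ (respectively $P_\infty$) if and only if $G_n$ equals $\Phi_n$ (respectively $P_n$) for every finite $n$. Independence is also tested on finite subfamilies. It therefore suffices to prove the theorem for finite $n$. **From now on $n$ is finite and $I=I_n$.**

## 3. The logarithmic derivative

The operator $y\,\frac{d}{dy}$ preserves the ideal $(y^n)$, so it is a derivation of $K_n[y]/(y^n)$. For a unit $W$ of this ring, define $\lambda_i(W)\in K_n$ by
$$\frac{yW'}{W}=\sum_{i=1}^{n-1}\lambda_i(W)\,y^i .$$
Each $\lambda_i$ turns products into sums. It also commutes with any field endomorphism of $K_n$ applied to the coefficients. We use this for $\sigma\in G_n$ and for $\tau\colon x\mapsto x^q$.

Define
$$B=\beta_1+\beta_2y+\dots+\beta_ny^{n-1},\qquad z_i=\lambda_i(B)\quad(1\le i<n).$$
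The element $B$ is a unit because $\beta_1\neq 0$. Applying $L=\tau+t$ to the coefficients of $B$ shifts them by one place, and so gives $yB$. Hence applying $F_\sigma(L)$ to the coefficients gives $F_\sigma B$. With (1), these two facts say
$$\tau B=(y-t)\,B,\qquad \sigma B=F_\sigma\, B. \tag{3}$$
Apply $\lambda_i$ to both equations. Since $y/(y-t)=-\sum_{i\ge1}t^{-i}y^i$, we obtain
$$\boxed{\;z_i-z_i^q=t^{-i},\qquad \sigma z_i-z_i=\lambda_i(F_\sigma)\;}\qquad(1\le i<n,\ \sigma\in G_n). \tag{4}$$

## 4. Two elementary lemmas

The first lemma is standard Artin–Schreier theory.

**Lemma 1.** *Let $(x_i)_{i\in J}$ be a finite family in $K_n$ such that each $u_i=x_i-x_i^q$ lies in $K$. Then $\sigma\mapsto(\sigma x_i-x_i)_{i\in J}$ is a homomorphism $G_n\to\mathbb F_q^J$. It is onto if and only if $(u_i)_{i\in J}$ is independent.*

*Proof.* Each $\sigma x_i-x_i$ equals its own $q$-th power, so it lies in $\mathbb F_q\subseteq K$. It follows that the map is a homomorphism. It is onto if and only if no nonzero $\mathbb F_p$-linear form vanishes on its image.

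Let $T(x)=x+x^p+\dots+x^{p^{r-1}}$. By nondegeneracy of the trace, each $\mathbb F_p$-linear form on $\mathbb F_q^J$ is $(a_i)\mapsto T(\sum c_ia_i)$ for a unique $(c_i)\in\mathbb F_q^J$. The element $w=T(\sum c_ix_i)$ satisfies
$$\sigma w-w=T\Big(\sum c_i(\sigma x_i-x_i)\Big),\qquad w-w^p=\sum c_iu_i .$$
So the form vanishes on the image if and only if $w\in K$. The solutions of $x-x^p=\sum c_iu_i$ are the elements of $w+\mathbb F_p$. Hence $w\in K$ if and only if $\sum c_iu_i\in\wp K$. ∎

Now define homomorphisms
$$\lambda\colon R_n^\times\to\mathbb F_q^I,\quad F\mapsto(\lambda_i(F))_{i\in I},\qquad\qquad \pi\colon P_n\to\mathbb F_q\times\mathbb F_q^I,\quad (A,F)\mapsto\big(A(0),\lambda(F)\big).$$
We will twice use the following identity in the affine group, where $[g,h]=ghg^{-1}h^{-1}$:
$$[(0,F),(A,1)]=((F-1)A,\,1). \tag{5}$$

**Lemma 2.** *A subgroup $H\subseteq P_n$ equals $P_n$ if and only if $\pi(H)=\mathbb F_q\times\mathbb F_q^I$.*

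*Proof.* Suppose that $F\in1+yR_n$ has a nonzero term of degree prime to $p$, and let $cy^i$ be the lowest such term. Then
$$yF'/F=ic\,y^i+\text{higher terms}.$$
This has two consequences. First, the vectors $\lambda(1+cy^i)$ with $i\in I$ and $c\in\mathbb F_q$ generate $\mathbb F_q^I$ by triangularity. So $\pi$ is onto. Second, if $F\in 1+yR_n$ and $\lambda(F)=0$, then $F$ is a polynomial in $y^p$. As $\mathbb F_q$ is perfect, $F=E^p$ for some $E\in1+yR_n$.

Thus every element of $\ker\pi$ has the form
$$(yA,E^p)=[(0,1+y),(A,1)]\cdot(0,E)^p .$$
A maximal subgroup $M$ of the $p$-group $P_n$ is normal of index $p$, so it contains all commutators and all $p$-th powers. Hence $M\supseteq\ker\pi$, and so $\pi(M)\ne\pi(P_n)$. Every proper subgroup of $P_n$ lies in such an $M$. ∎

## 5. Proof of the theorem

**(a)** Since $\theta\in K$, equation (2) gives $F_\sigma(0)=1$ for all $\sigma$. So $G_n\subseteq P_n$. Put $z_0=\alpha_1/\theta$. Dividing $f(\alpha_1)=0$ by $\theta^q=-t\theta$, and using (2) again, we get
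$$z_0-z_0^q=s/\theta^q,\qquad \sigma z_0-z_0=A_\sigma(0).$$
Together with (4), this shows that $\pi(\sigma)=(\sigma z_i-z_i)_{i\in\{0\}\cup I}$ for $\sigma\in G_n$. By Lemma 2, $G_n=P_n$ if and only if this map is onto. By Lemma 1, it is onto if and only if $s/\theta^q$ and the $t^{-i}$, $i\in I$, form an independent family.

**(b)** Each of the three conditions says that a map on $G_n$ is onto.

- Condition 1 says that $\sigma\mapsto F_\sigma(0)=\sigma\theta/\theta$ is onto $\mathbb F_q^\times$. Indeed, the image lies in the subgroup of prime index $\ell$ if and only if $\theta^{(q-1)/\ell}\in K$. Since $K$ contains the $\ell$-th roots of unity, this holds if and only if $-t$ is an $\ell$-th power in $K$.
- Condition 2 says that $\sigma\mapsto\lambda(F_\sigma)$ is onto $\mathbb F_q^I$, by (4) and Lemma 1.
- Condition 3 says that $\alpha_1$ has $q$ conjugates. By (2), this means that $\sigma\mapsto A_\sigma(0)$ is onto $\mathbb F_q$.

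If $G_n=\Phi_n$, all three maps are onto, the second by Lemma 2.

Conversely, assume the three conditions. By conditions 1 and 3, the order of $G_1$ is divisible by both $q-1$ and $q$. So $G_1=\Phi_1=\mathbb F_q\rtimes\mathbb F_q^\times$. We apply Lemma 2 to $H=G_n\cap P_n$.

Since $q>2$, we can choose $c\in\mathbb F_q\setminus\{0,1\}$. For $a\in\mathbb F_q$, lift the elements $(0,c)$ and $(a,1)$ of $G_1$ to $G_n$. The commutator of the lifts has the form $(A,1)$ because $R_n^\times$ is abelian, and $A(0)=(c-1)a$ by (5). Hence $\pi(H)\supseteq\mathbb F_q\times\{0\}$.

For every $\sigma\in G_n$ we have $\sigma^{1-q}\in H$ and $\lambda(F_\sigma^{1-q})=(1-q)\lambda(F_\sigma)=\lambda(F_\sigma)$. So by condition 2, $\pi(H)$ projects onto $\mathbb F_q^I$.

Therefore $\pi(H)=\mathbb F_q\times\mathbb F_q^I$, and Lemma 2 gives $G_n\supseteq P_n$. By condition 1, $G_n$ maps onto $\Phi_n/P_n=\mathbb F_q^\times$. Hence $G_n=\Phi_n$. ∎

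## 6. Remarks

These remarks are not needed for the proof. The first two use the fact that, at any discrete valuation, a pole of $z^p-z$ has order divisible by $p$.

**Remark 1 (the misprint).** Condition 1 cannot be stated with $p-1$. Take $q=4$ and $K=\mathbb F_4(v,s)$ with $v,s$ indeterminates, and let $t=v^3$. No prime divides $p-1=1$. Condition 2 holds because every nontrivial combination of the $t^{-i}$ with $i$ odd has a pole of odd order at $v=0$. Condition 3 holds by Gauss's lemma, since $f$ is monic of degree one in $s$. But $v^3=-t$, so $G_\infty\subseteq P_\infty\ne\Phi_\infty$.

**Remark 2 (the generic group).** Let $K=k(t,s)$ with $k\supseteq\mathbb F_q$ and $t,s$ indeterminates. The equality $G_\infty=\Phi_\infty$, which is an input in [FL], now follows from the theorem. Condition 1 is clear, and conditions 2 and 3 hold as in Remark 1, using the pole at $t=0$. This settles $q>2$. For $q=2$, apply (a), noting in addition that any combination involving $s/t^2$ has a simple pole at $s=\infty$.

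**Remark 3 (non-monic polynomials).** The same proof applies to $f=bx^q+tx+s$ with $b\in K^\times$. Take $L=bx^q+tx$ and $\theta^{q-1}=-t/b$. The first equation of (3) becomes $b\,\tau B=(y-t)B$. Since $\lambda_i(b)=0$, equation (4) is unchanged. So the theorem holds with $-t$ replaced by $-t/b$ in the hypothesis of (a) and in condition 1, and with $s/\theta^q$ replaced by $s/(b\theta^q)$. The elements $t^{-i}$ stay the same.
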